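\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\BM}{\mathrm{BM}}

\title{Factorial terminal singularities from log Fano manifolds}
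\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct isolated terminal singularities with trivial class group,
simply connected link and arbitrarily large embedding dimension in each of
the dimensions $5$, $6$, $7$, $9$, $11$ and $15$. Koll\'ar found such
singularities in dimension $4$. The building blocks are log Fano manifolds
$(X,D)$ of index two for which $\Pic(X)\to\Pic(D)$ has infinite cokernel.
We also show, for irreducible $D$ and pseudoindex at least two, that this
cokernel has rank at most one, and that rank one forces a rational
fibration in $\pr^3$'s or in quadric threefolds.
\end{abstract}
\maketitle

\section{Introduction}

K.~Fujita \cite{F2} proved that $\Pic(X)\to\Pic(D)$ is injective for a log
Fano manifold $(X,D)$ with $D\neq0$ and pseudoindex at least two. He used
this to reduce the log Mukai conjectures to the usual ones, and a proof of
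the latter has now appeared in \cite{OA}. We return here to the problem
behind his study \cite{F1} of log Fano manifolds, which comes from work of
Koll\'ar on terminal singularities.

By a theorem of Reid, Gorenstein terminal threefolds have only hypersurface
singularities. In higher dimensions a terminal singularity can often be
simplified by a finite cover or a small modification. Koll\'ar \cite{Ko}
singled out those for which neither is available. Following him, we call an
isolated terminal singularity \emph{basic} if its link is simply connected
and its completed local ring is factorial.

\begin{question}\label{question}
In which dimensions do basic terminal singularities have unbounded
embedding dimension?
\end{question}

Koll\'ar showed that they do in dimension four \cite[Theorem 1]{Ko}. He
starts from an unbounded family of simple normal crossing (snc) Fano
threefolds with two components, index two and Picard number one. There are
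two difficulties in going further. First, his construction is shown to give
isolated singularities only for snc varieties of dimension at most four.
Second, a log Fano manifold of Picard number one is a Fano manifold, and
these are bounded. So the components must have larger Picard number, and
the extra classes must disappear in the gluing. Our main result is the
following.

\begin{thm}[= Corollary \ref{basic}]\label{basic_intro}
For each $n\in\{5,6,7,9,11,15\}$ there are $n$-dimensional basic terminal
singularities of arbitrarily large embedding dimension.
\end{thm}

We remove the first difficulty in all dimensions in Theorem \ref{sing}.
For the second, we glue two quadric fibrations along a common boundary of
Picard number three. Each of them identifies a different pair of curve
classes on the boundary.

\begin{thm}[= Theorem \ref{snc}]\label{snc_intro}
For each $d\in\{4,5,6,8,10,14\}$ there are $d$-dimensional snc Fano
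varieties $Z$ with two components such that $\Pic(Z)=\Z L$,
$\omega_Z^\vee\simeq L^{\otimes2}$, and $h^0(Z,L)$ is arbitrarily large.
\end{thm}

The first four values of $d$ come from the root systems of rank two, and
the last two from alternating $3$-forms on $\C^9$ and $\C^{13}$. The next
theorem complements the injectivity theorem of \cite{F2}. It shows that
threefold fibrations are unavoidable in such examples.

\begin{thm}[= Theorem \ref{coker}]\label{coker_intro}
Let $(X,D)$ be a log Fano manifold of pseudoindex $\iota\geq2$ with $D$
irreducible. Then one of the following holds.
\begin{enumerate}
\item $\rho(D)=\rho(X)$.
\item $\rho(D)=\rho(X)+1$ and $\iota=2$. Moreover, a dense open subset of
$X$ has a proper fibration whose general fiber is $\pr^3$ or a smooth
quadric threefold and meets $D$ in a smooth quadric surface.
\end{enumerate}
\end{thm}

For the proof we run the $(-D)$-minimal model program of Casagrande
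\cite{Ca} and Fujita \cite{F2}, and follow $H_3(X,D)$ through its steps by
means of Artin's vanishing theorem.

\begin{remark}
These results fall short of a full answer to Question \ref{question}. We do
not know whether infinitely many dimensions occur. All the singularities in
Theorem \ref{basic_intro} have minimal log discrepancy two. Corollary
\ref{three} shows that Theorem \ref{snc_intro} has no analogue for larger
index, but snc Fano varieties with more than two components are not treated
here.
\end{remark}

\noindent\textbf{Notation and terminology.}
The ground field is $\C$. For the minimal model program (MMP) we follow
\cite{KM}. Projective bundles $\pr_Y(\sE)$ parametrize quotients, and $\xi$
is the tautological class. We omit pull-backs from the notation when the
meaning is clear. Homology and cohomology of spaces have rational
coefficients.

\section{Log Fano manifolds and snc Fano varieties}

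This section collects what we need from \cite{F1,F2}.

\begin{definition}
A \emph{log Fano manifold} $(X,D)$ consists of a smooth projective variety
and a reduced snc divisor such that $-(K_X+D)$ is ample. An \emph{snc Fano
variety} is a connected projective snc variety $Z$ such that
$\omega_Z^\vee$ is ample. In both cases the \emph{index} is the
divisibility of this ample class in the Picard group, and the
\emph{pseudoindex} is its least degree on a rational curve.
\end{definition}

\begin{proposition}[{\cite[Section 2]{F1}}]\label{facts}
\begin{enumerate}
\item If $(X,D)$ is a log Fano manifold, then $D$ is connected and $X$ is
rationally connected. In particular $X$ is simply connected and
$\Pic(X)\simeq H^2(X,\Z)$.
\item Let $(Z_1,W)$ and $(Z_2,W)$ be log Fano manifolds with the same
irreducible boundary. They glue along $W$ to an snc Fano variety $Z$, and
$\Pic(Z)=\Pic(Z_1)\times_{\Pic(W)}\Pic(Z_2)$.
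\end{enumerate}
\end{proposition}

\begin{thm}[{\cite[Section 3]{F2}}]\label{inj}
If $(X,D)$ is a log Fano manifold of pseudoindex at least two with $D$
irreducible, then $\Pic(X)\to\Pic(D)$ is injective. If moreover
$\dim X=2$, then $X\simeq\pr^2$ and $D$ is a line.
\end{thm}

\begin{lemma}\label{vanish}
Let $Z=Z_1\cup Z_2$ be as in Proposition \ref{facts} and let $L$ be ample
on $Z$. Then $H^i(Z,L)=0$ for $i>0$, and $H^0(Z,L)\to H^0(Z_a,L)$ is
surjective for $a=1,2$.
\end{lemma}

\begin{proof}
The sheaf $L$ is an extension of $L|_W$ by
$L|_{Z_1}(-W)\oplus L|_{Z_2}(-W)$. Each of these three line bundles is a
canonical bundle twisted by an ample one, so Kodaira vanishing applies.
\end{proof}

\section{Comparing the Picard numbers}

\begin{notation}\label{mmp}
Let $(X,D)$ be a log Fano manifold of dimension $n\geq3$ and pseudoindex at
least two, with $D$ irreducible. By \cite[Section 3]{F2} there is an MMP
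\[
X=X^0\dashrightarrow X^1\dashrightarrow\dots\dashrightarrow X^k
\xrightarrow{\ \pi\ }Y
\]
ending with a contraction of fiber type, such that each contracted ray is
$D^j$-positive and $(K_{X^j}+D^j)$-negative, and $\dim Y\leq n-2$. Here
$D^j$ is the strict transform of $D$. Each $X^j$ is $\Q$-factorial and
terminal. Each $(X^j,D^j)$ is plt, so $D^j$ is normal.

Write the $j$-th step as
$X^j\xrightarrow{\pi_j}Y^j\xleftarrow{\pi_j^+}X^{j+1}$, where $\pi_j^+$ is
the identity in the divisorial case. Put $N_j=\pi_j(\Exc(\pi_j))$ and
$N_j^+=(\pi_j^+)^{-1}(N_j)$. Let $B^0=\emptyset$, and let $B^{j+1}$ be the
union of $N_j^+$ and the image of $B^j\setminus\Exc(\pi_j)$. Then $B^j$ is
closed, and $X^j\setminus B^j$ is an open subset of $X$. Every curve
contracted by $\pi_j$ meets $D^j$, and every curve contracted by $\pi_j^+$
lies in $D^{j+1}$. Hence $B^j\subset D^j$. Thus the $U^j=X^j\setminus D^j$
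form a decreasing sequence of open subsets of $X$.
\end{notation}

We use two classification results for a birational $K_T$-negative extremal
contraction of a projective $\Q$-factorial terminal threefold $T$.
\begin{enumerate}
\item[(a)] If the ray is $(K_T+M)$-negative for a relatively ample Cartier
divisor $M$, then the contraction is the blowup of a smooth point with
weights $(1,1,b)$ \cite{AT}. In particular it contracts a rational curve of
anticanonical degree $(b+1)/b\leq2$.
\item[(b)] If $T$ is Gorenstein, then the contraction is the ordinary
blowup of a smooth point, or it contracts a rational curve of anticanonical
degree one \cite{Cu}.
\end{enumerate}

\begin{proposition}\label{codim}
We have $\dim B^j\leq n-4$. Both $X^j$ and $D^j$ are smooth at the generic
point of each $(n-4)$-dimensional component of $B^j$.
\end{proposition}

\begin{proof}
Write $(X',D',B)$ for $(X^j,D^j,B^j)$. Assume that $B$ is nonempty of
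codimension $c\leq4$. Take a common log resolution $p\colon V\to X$,
$q\colon V\to X'$ such that $q$ is an isomorphism over $X'\setminus B$ and
$q^{-1}(B)$ is a divisor. By \cite[Lemma 3.38]{KM}, a divisor with center
in $B$ has strictly larger discrepancy for $(X',D')$ than for $(X,D)$. So
\[
p^*(K_X+D)=q^*(K_{X'}+D')+E,
\]
where $E$ is effective with support $q^{-1}(B)$. Since $(X,D)$ is
canonical, such a divisor has positive discrepancy for $(X',D')$. As $X'$
is smooth in codimension two and $B\subset D'$, this excludes $c=2$.

Let $T'\subset D'$ be a general complete intersection of very ample
divisors with $\dim T'=c-1$. It is normal, and $T'\cap B$ is a finite set
of general points of the components of $B$ of codimension $c$. Let
$\tilde D\subset V$ be the strict transform of $D$, and let
$\tilde T\subset\tilde D$ be the preimage of $T'$. It is smooth. Let $M$ be
the pull-back of $-K_D$ to $\tilde T$. By adjunction,
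\begin{equation}\label{adj}
K_{\tilde T}+M\sim R+q^*H,
\end{equation}
where $H$ is Cartier on $T'$ and $R=K_{\tilde D/D}|_{\tilde T}$ is
effective and exceptional over $T'$. Also $M\equiv-E|_{\tilde T}$ over
$T'$. By the negativity lemma, $M$ is not numerically trivial on the fiber
over any point of $T'\cap B$.

Let $T$ be a minimal model of $\tilde T$ over $T'\times D$, and let $M$
again denote the pull-back of $-K_D$. A rational curve on $T$ has
$M$-degree zero or at least two. A $K_T$-negative curve contracted to a
point of $T'$ has positive $M$-degree, by minimality.

We claim that $K_T+M$ is nef over $T'$. If not, some extremal ray over $T'$
is $(K_T+M)$-negative. It is $K_T$-negative and so $M$-positive. All
rational curves in it then have anticanonical degree greater than two. This
is impossible on a smooth surface, and it contradicts (a) on a threefold.
By the claim and the negativity lemma, $R$ is contracted on $T$. Now
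\eqref{adj} shows that $T$ is Gorenstein and that $-K_T\equiv M$ over $T'$.
Therefore
\begin{itemize}
\item[$(*)$] $-K_T$ is nef over $T'$, and no rational curve in a fiber over
$T'$ has anticanonical degree one.
\end{itemize}
If $c=3$, then a fiber over $T'\cap B$ contains a $K_T$-negative curve.
This is a $(-1)$-curve, contrary to $(*)$. Hence $c=4$.

Run a $K_T$-MMP over $T'$. By (b) and $(*)$, its first step blows down a
plane $G$ to a smooth point. The result is Gorenstein and again satisfies
$(*)$, since its anticanonical divisor pulls back to $-K_T+2G$. So all
steps are of this kind, and the canonical divisor of the final model is
numerically trivial over $T'$.

Fix $o\in T'\cap B$. At least one step takes place over $o$. Let $o'$ be
the center of the last such step. A curve through $o'$ in the fiber over
$o$ would have a strict transform of negative anticanonical degree,
contrary to $(*)$. The fiber is connected, so it is the single point $o'$.
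Thus $T'$ is smooth at $o$, and so is $D'$.

Finally, let $(X'',D'')\to(X',D')$ be the index one cover of $D'$ near $o$.
It is \'etale outside $B$, and $o$ has a single preimage. The pair
$(X'',D'')$ is plt, so $D''$ is normal. By purity $D''\to D'$ is \'etale.
Hence the cover has degree one, $D'$ is Cartier at $o$, and $X'$ is smooth
at $o$.
\end{proof}

Let $\phi$ be an affine morphism from an $n$-dimensional variety. By
Artin's theorem \cite[XIV, 3.1]{SGA4}, the support of $R^i\phi_*\Q$ has
dimension at most $n-i$. Let $N$ be a closed subset of the target, and let
$s$ be the dimension of the support of $R^i\phi_*\Q|_N$. It follows that
\begin{equation}\label{artin}
H^a(N,R^i\phi_*\Q)\neq0\ \Longrightarrow\
a\leq2s,\quad i\leq n-s,\quad a+i\leq n+s.
\end{equation}

\begin{proposition}\label{step}
The restriction $H^{2n-3}(U^j)\to H^{2n-3}(U^{j+1})$ is injective.
\end{proposition}

\begin{proof}
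The morphism $\phi\colon U^j\to Y^j$ is affine, because $D^j$ is
$\pi_j$-ample. The inclusion $u\colon U^{j+1}\to X^{j+1}$ is affine,
because $D^{j+1}$ is $\Q$-Cartier. Put $\sF=R\phi_*\Q$ and
$\sF'=R\pi^+_{j*}Ru_*\Q$. The cone of the restriction map $\sF\to\sF'$ is
supported on $N_j$. We need its cohomology to vanish in degree $2n-4$. For
this it suffices that
\[
H^{2n-3}(N_j,\sF)=0\quad\text{and}\quad
H^{2n-4}(N_j,\sF')=H^{2n-4}(N_j^+,Ru_*\Q)=0.
\]
Proposition \ref{codim} gives $\dim N_j\leq\dim N_j^+\leq n-4$. So the
first group vanishes by \eqref{artin}. For the same reason, the second can
be nonzero only if $R^4u_*\Q|_{N_j^+}$ has support of dimension $n-4$. But
$R^4u_*\Q$ vanishes wherever $X^{j+1}$ and $D^{j+1}$ are smooth, so
Proposition \ref{codim} rules this out.
\end{proof}

\begin{thm}\label{coker}
Let $(X,D)$ be a log Fano manifold of pseudoindex $\iota\geq2$ with $D$
irreducible, and assume $\rho(D)\neq\rho(X)$. Then $\rho(D)=\rho(X)+1$ and
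$\iota=2$. A general fiber $F$ of $\pi$ lies in
$X^k\setminus B^k\subset X$, is isomorphic to $\pr^3$ or a smooth quadric
threefold, and meets $D$ in a smooth quadric surface.
\end{thm}

\begin{proof}
By Theorem \ref{inj} we have $n\geq3$, and $H_2(D)\to H_2(X)$ is
surjective. Its kernel $\Lambda$ is nonzero by assumption. It is a quotient
of
\[
H_3(X,D)=H_3^{\BM}(U^0)=H^{2n-3}(U^0),
\]
and this group injects into $H^{2n-3}(U^k)$ by Proposition \ref{step}.
Consider the Leray spectral sequence of the affine morphism
$\phi\colon U^k\to Y$. By \eqref{artin}, only sheaves $R^i\phi_*\Q$ with
support of dimension at least $n-3$ contribute in degree $2n-3$. Hence
$\dim Y\geq n-3$. A general fiber $F$ is therefore disjoint from $B^k$.
With $D_F=D\cap F$, the pair $(F,D_F)$ is a log Fano manifold of
pseudoindex at least two with irreducible boundary.

Suppose $\dim Y=n-2$. Then $F\simeq\pr^2$ and $D_F$ is a line. Outside a
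subset of codimension two in $Y$, the variety $X^k$ is smooth, $\pi$ is
equidimensional, and $D^k$ contains no component of a fiber. There $\pi$ is
a $\pr^2$-bundle by \cite[Lemma 2.12]{FT}, so $\phi$ is a $\C^2$-bundle.
Thus $R^i\phi_*\Q$ has support of dimension at most $n-4$ for $i>0$. The
sheaf $\phi_*\Q$ does not contribute either, as $2n-3>2\dim Y$. This gives
$\Lambda=0$, a contradiction.

So $\dim Y=n-3$. Let $y=\pi(F)$. The only term that can contribute to
$H^{2n-3}(U^k\setminus F)$ is $H^{2n-6}(Y\setminus\{y\},R^3\phi_*\Q)$. It
vanishes, because a constructible sheaf on a noncomplete irreducible
variety has no cohomology in the top degree. (For $n=3$ the base is empty.)
Hence $H_3^{\BM}(F\setminus D_F)\to H_3^{\BM}(U^k)$ is surjective. This map
factors through the injection $H_3^{\BM}(U^0)\to H_3^{\BM}(U^k)$. So
$H_3(F,D_F)\to H_3(X,D)$ is surjective, and $\Lambda$ is a quotient of the
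kernel of $H_2(D_F)\to H_2(F)$.

The del Pezzo surface $D_F$ has pseudoindex at least two. Since
$\Lambda\neq0$, Theorem \ref{inj} for $(F,D_F)$ gives
$D_F\simeq\pr^1\times\pr^1$, $\rho(F)=1$ and $\dim\Lambda=1$. The rulings
of $D_F$ show that $\iota=2$. By the Lefschetz theorem $\Pic(F)$ is a
primitive subgroup of $\Pic(D_F)$, so $-(K_F+D_F)$ is divisible by two.
Thus $F$ has Fano index at least three, and the Kobayashi--Ochiai theorem
completes the proof.
\end{proof}

\begin{corollary}\label{three}
Let $Z=Z_1\cup Z_2$ be an snc Fano variety with two components,
$\rho(Z)=1$ and pseudoindex $\iota\geq2$. Put $W=Z_1\cap Z_2$. Then
$\rho(W)\leq3$. If $\iota\geq3$, then $Z_1$ and $Z_2$ are Fano manifolds of
Picard number one, and $h^0(Z,\omega_Z^\vee)$ is bounded in terms of
$\dim Z$.
\end{corollary}

\begin{proof}
The spaces $\Pic(Z_a)_\Q$ are subspaces of $\Pic(W)_\Q$ whose intersection
is $\Pic(Z)_\Q$. By Theorem \ref{coker} each has codimension at most one,
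and codimension zero if $\iota\geq3$. In the latter case $\rho(Z_a)=1$, so
$Z_a$ is Fano. We have $h^0(Z,\omega_Z^\vee)\leq\sum_ah^0(Z_a,-K_{Z_a})$,
which is bounded by \cite{KMM}.
\end{proof}

\section{Examples of index two}

We now realize the extreme case $\rho(W)=3$ of Corollary \ref{three}.

\begin{example}[Quadric fibrations]\label{quadric}
Let $F$ be a Fano manifold with $-K_F=2H_F$, where $H_F$ is globally
generated, and let $p\colon F\to Y$ be a $\pr^1$-bundle. Then
$\sE=p_*\sO(H_F)$ is ample and globally generated, $F=\pr_Y(\sE)$, and
$c_1(\sE)=-K_Y$. Put
\[
W=\pr^1\times F,\qquad L_W=\sO(1)\boxtimes\sO(H_F).
\]
The Segre embedding realizes $W$ in $\pr_Y(\sE^{\oplus2})$ as the zero
locus of the determinant $\delta$, a section of $2\xi+K_Y$.

Choose a very ample $M$ on $Y$ and a section $f$ of $2M+K_Y$ with smooth
zero divisor. Let $P=\pr_Y(\sE^{\oplus2}\oplus\sO(M))$, and let $w$ be the
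section of $\xi-M$ that defines $\pr_Y(\sE^{\oplus2})$. Define
\[
X(p,M)=\{\delta=fw^2\}\subset P.
\]
At a singular point the four coordinates of $\sE^{\oplus2}$ would vanish,
and then $f=df=0$. So $X=X(p,M)$ is smooth, and $\{w=0\}$ is the divisor
$W$. From $K_P=-5\xi-K_Y+M$ we obtain
\[
K_X+W=K_P+(2\xi+K_Y)+(\xi-M)=-2\xi.
\]
Thus $(X,W)$ is a log Fano manifold. The class $\xi$ is globally generated
and restricts to $L_W$. All fibers of $X\to Y$ are integral, and the
generic fiber is a smooth quadric threefold. Hence
\[
\Pic(X)=\Z\xi\oplus\Pic(Y).
\]
For $F=\pr^1\times\pr^1$ these pairs are fourfolds, and they fall under the
classification in \cite{F1}.
\end{example}

\begin{example}[Flag manifolds]\label{flag}
Let $F$ be the full flag manifold of type $A_1\times A_1$, $A_2$, $B_2$ or
$G_2$. Its dimension is $2$, $3$, $4$ or $6$. It has two $\pr^1$-bundle
structures $p_a\colon F\to Y_a$, with $\Pic(Y_a)=\Z h_a$ and
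$-K_F=2(h_1+h_2)$. We fix any $Z_2=X(p_2,M_2)$ as in Example \ref{quadric}
and put $h=h_2$.
\end{example}

In the next example the second fibration has jumping fibers. The varieties
$Y_1$ and $Y_2$ in it are studied in \cite{DFMR}.

\begin{example}[Alternating $3$-forms]\label{forms}
Let $c\in\{1,2\}$, $N=4c+5$ and $V=\C^N$. Let
$\alpha\in\bigwedge^3V^\vee$ be general, and put
\[
Y_1=\{\Pi\in\Gr(2,V)\mid\alpha(\Pi,\Pi,\cdot)=0\}.
\]
This is the zero locus of a general section of a globally generated bundle
of rank $N-2$ and determinant $(N-3)H$, where $H$ is the Pl\"ucker class.
So $Y_1$ is smooth of pure dimension $N-2$, and $-K_{Y_1}=3H$. Let $F$ be
the variety of flags $\ell\subset\Pi$ with $\dim\ell=1$ and $\Pi\in Y_1$.
The projection $p_1\colon F\to Y_1$ is a $\pr^1$-bundle, and
$-K_F=2(h+H)$. Here $h$ is the hyperplane class of the space $\pr^{N-1}$ of
lines $\ell$.

Let $\sQ$ be the quotient bundle on $\pr^{N-1}$, with fibers $V/\ell$. The
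form $\alpha$ gives a general section of the globally generated bundle
$(\bigwedge^2\sQ^\vee)(1)$. Its degeneracy loci therefore have the expected
dimension and local structure. Its Pfaffian defines a hypersurface $Y_2$ of
degree $2c+1$. The corank is two on the smooth locus $Y_2^\circ$. It is
four on $\Sigma=Y_2\setminus Y_2^\circ$, which has codimension six in
$\pr^{N-1}$. Corank six has expected codimension $15>N-1$, so it does not
occur.

By Grothendieck's theorems \cite[XI, XII]{SGA2}, $Y_2$ is locally factorial
and $\Pic(Y_2^\circ)=\Z h$. The projection $p_2\colon F\to Y_2$ has fibers
$\pr^1$ over $Y_2^\circ$ and $\pr^3$ over $\Sigma$. In particular $F$ is
irreducible of dimension $N-1$.

The $(2c+1)$-st exterior power of the form is a section $\omega$ of
$(\bigwedge^2\sQ)(2c)$. Over $Y_2^\circ$ it spans the determinant of the
kernel. Consider
\[
\pr_{Y_2}\bigl(\sQ^\vee(2)^{\oplus2}\oplus\sO(c+2)\bigr).
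\]
It carries tautological sections $u,v$ of $\sQ(\xi-2h)$ and $w$ of
$\xi-(c+2)h$. We define $Z_2$ in it by
\[
\alpha(\ell,u,\cdot)=\alpha(\ell,v,\cdot)=0,\qquad u\wedge v=w^2\omega.
\]
\end{example}

\begin{lemma}\label{second}
In Examples \ref{flag} and \ref{forms}, the pair $(Z_2,W)$ with
$W=\pr^1\times F$ is a log Fano manifold. We have $-(K_{Z_2}+W)=2\xi$ and
$\Pic(Z_2)=\Z\xi\oplus\Z h$. The class $\xi$ is globally generated and
restricts to $L_W$.
\end{lemma}

\begin{proof}
Only Example \ref{forms} needs a proof. The class $\xi$ is ample and
globally generated, because $\sQ^\vee(1)$ is globally generated. On
$\{w=0\}$ the vectors $u,v$ span a line $\Pi/\ell$ with $\Pi\in Y_1$. So
this locus is, as a set, the Segre image of $W$, and $\xi|_W=L_W$. Over
$Y_2^\circ$ the variety $Z_2$ is given by the construction of Example
\ref{quadric}, with $M=(c+2)h$ and a nowhere vanishing $f$. It is smooth
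there.

Near a point of $\Sigma$, split off the nondegenerate part of the skew form
on $\sQ$. The linear equations force $u$ and $v$ into the remaining
summand, which has rank four. We may then regard $\omega$ as an element of
$\bigwedge^4\C^4\otimes\bigwedge^2(\C^4)^\vee\simeq\bigwedge^2\C^4$ whose
six entries are part of a coordinate system on $\pr^{N-1}$. Together with
the equation of $Y_2$, the equations of $Z_2$ become
\[
\omega\wedge\omega=0,\qquad\omega\wedge u=\omega\wedge v=0,\qquad
u\wedge v=w^2\omega.
\]
These are the Pl\"ucker equations of $\Gr(2,6)$ for the bivector
\[
\omega+u\wedge e_5+v\wedge e_6+\lambda\,e_5\wedge e_6,\qquad\lambda=w^2.
\]
Since $(u,v,w)\neq0$, we are at a smooth point of the affine cone over
$\Gr(2,6)$. If $w\neq0$, the substitution $\lambda=w^2$ is \'etale. If
$(u,v)\neq0$, then $\lambda$ is one of the coordinates of a standard chart
of the cone. In both cases $Z_2$ is smooth of dimension $N+1$, and
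$\{w=0\}$ is a smooth divisor.

The fibers of $Z_2$ over $\Sigma$ have dimension five, so their union has
codimension three. The formulas for $K_{Z_2}+W$ and $\Pic(Z_2)$ can
therefore be checked over $Y_2^\circ$, where the computations of Example
\ref{quadric} apply.
\end{proof}

\begin{thm}\label{snc}
For each $d\in\{4,5,6,8,10,14\}$ there are $d$-dimensional snc Fano
varieties $Z$ with two components such that $\Pic(Z)=\Z L$ and
$\omega_Z^\vee\simeq L^{\otimes2}$, where $L$ is globally generated and
$h^0(Z,L)$ is arbitrarily large.
\end{thm}

\begin{proof}
Take $F$ and $Z_2$ from Example \ref{flag} or \ref{forms} with
$\dim F=d-2$. Let $Z_1=X(p_1,M)$ for a sufficiently ample $M$, and glue
$Z_1$ to $Z_2$ along $W$. The two classes $\xi$ agree on $W$, so they
define $L\in\Pic(Z)$ with $L^{\otimes2}\simeq\omega_Z^\vee$. It is globally
generated by Lemma \ref{vanish}.

A line bundle on $Z$ restricts to some $a\xi+bh$ on $Z_2$. A general fiber
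$\pr^1\times\pr^1$ of $W\to Y_1$ lies in a smooth quadric threefold in
$Z_1$. So the line bundle has the same degree on its two rulings. The
degrees of $\xi$ on them are $(1,1)$, and those of $h$ are $(0,1)$. Hence
$b=0$. By Theorem \ref{inj} and Proposition \ref{facts}, the line bundle is
$L^{\otimes a}$.

The sections in $w\cdot H^0(Y_1,M)$ vanish on $W$ and extend by zero to
$Z$. Thus $h^0(Z,L)\geq h^0(Y_1,M)$, which is unbounded.
\end{proof}

\section{Application to terminal singularities}

The strategy of this section is Koll\'ar's \cite{Ko}. We realize $Z$ as the
exceptional divisor of a partial resolution, whose special points along the
double locus control the class group and the fundamental group. His linkage
construction is replaced by a deformation of the cone over $Z$, and this
gives an isolated singularity in every dimension.

\begin{thm}\label{sing}
Let $Z=Z_1\cup Z_2$ be an snc Fano variety of dimension at least three with
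two components. Suppose $\omega_Z^\vee\simeq L^{\otimes r}$, where
$r\geq2$ and $L$ is globally generated. Then there is an isolated
Gorenstein terminal singularity $x\in X$ of dimension $\dim Z+1$ with the
following properties.
\begin{enumerate}
\item Its minimal log discrepancy is $r$, and its embedding dimension is at
least $h^0(Z,L)$.
\item $\Cl(\hat\sO_{X,x})\simeq\Pic(Z)/\Z L$.
\item If $L$ is not a proper multiple in $\Pic(Z)$, then the link of $x$ is
simply connected.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct $X$. Put $W=Z_1\cap Z_2$ and
\[
S=\bigoplus_{j\geq0}H^0(Z,L^{\otimes j})
=\C[z_1,\dots,z_N]/(f_1,\dots,f_e),
\]
with homogeneous minimal generators $z_i$ and homogeneous relations $f_a$.
Let $T^1$ and $T^2$ be the graded cotangent cohomology modules of $S$. Away
from the vertex, $\Spec S$ is a $\C^*$-bundle over $Z$, so it is a local
complete intersection there. Hence $T^2$ has finite length. The sheaf on
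$Z$ associated with $T^1$ is the line bundle
$\mathcal T=\mathcal N_{W/Z_1}\otimes\mathcal N_{W/Z_2}$ on $W$.

Choose $m\geq2$ so large that $T^2_j=0$ for $j\geq m$, that
$T^1_m=H^0(W,\mathcal T\otimes L^{\otimes m})$, and that
$\mathcal T\otimes L^{\otimes m}$ is very ample. Let $g\in T^1_m$ be
general. Since $\dim W\geq2$, its zero divisor $C\subset W$ is nonempty,
smooth and connected.

The successive obstructions to extending the first order deformation $g$
lie in the groups $T^2_{km}$, which vanish. So we obtain a flat formal
deformation of $S$ with equations
\[
F_a=f_a+\sum_{k\geq1}t^kf_{a,k},\qquad\deg f_{a,k}=\deg f_a+km.
\]
Set $t=1$ and let $R=\C[[z]]/(F_1,\dots,F_e)$. Let
$\mathfrak a_j\subset R$ be the image of the series of weighted order at
least $j$. By flatness every homogeneous syzygy of the $f_a$ lifts to the
$F_a$. Therefore
$\bigoplus_j\mathfrak a_j/\mathfrak a_{j+1}\simeq S$.

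Let $Y=\operatorname{Proj}\bigoplus_j\mathfrak a_j$. The morphism
$\mu\colon Y\to\Spec R$ is an isomorphism away from the closed point, and
its exceptional locus is $Z$. As $L$ is globally generated, $Z$ is covered
by the charts of the variables $s=z_i$ of degree one. In such a chart the
ideal of $Z$ is $(s)$. The completion of the chart along $Z$ is the base
change, by $t=s^m$, of the deformation of $Z\cap\{z_i\neq0\}$ obtained by
dehomogenizing the $F_a$. In particular $Z$ is Cartier on $Y$, with
conormal bundle $L$, and $Y$ is regular along $Z\setminus W$.

Any formal deformation of the germ $\{x_1x_2=0\}$ has the form
$x_1x_2=tG$, where $G$ depends only on $t$ and on coordinates along the
double locus. In our case $G|_{t=0}$ is a local expression for $g$. So in
suitable formal coordinates $Y$ is given by
\begin{equation}\label{local}
x_1x_2=s^m\ \text{ along }W\setminus C,\qquad
x_1x_2=s^mx_3\ \text{ along }C.
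\end{equation}
These germs are normal, Gorenstein and canonical, and they are regular
where $s\neq0$. Every point of $Y$ specializes to a point of $Z$, so
$Y\setminus Z$ is regular.

The graded ring of $H^0(Y,\sO_Y)$ for the order of vanishing along $Z$ is a
subring of $S$, and $R$ already accounts for all of $S$. Hence
$R=H^0(Y,\sO_Y)$, and $R$ is normal with an isolated singularity. By
\cite[Theorem 3.8]{Ar}, $R=\hat\sO_{X,x}$ for some variety $X$. The ideals
$\mathfrak a_j$ have finite colength, so $\mu$ descends to a modification
of $X$, which we also call $Y$. By Artin approximation \eqref{local} holds
in analytic coordinates as well.

Lemma \ref{vanish} gives $H^1(Z,L^{\otimes j})=H^2(Z,L^{\otimes j})=0$ for
$j>0$. So line bundles on $Z$ extend uniquely to each infinitesimal
neighborhood, and over $\Spec R$ we have $\Pic(Y)\simeq\Pic(Z)$.

(1) By adjunction $K_Y-(r-1)Z$ is trivial on $Z$, and hence on $Y$. Thus
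$K_X$ is Cartier at $x$, and $K_Y=\mu^*K_X+(r-1)Z$. Since $Y$ is canonical
and $Z$ is Cartier, every divisor over $x$ has discrepancy at least $r-1$.
Equality holds for $Z_1$. So $x$ is a terminal, and therefore Gorenstein,
point of minimal log discrepancy $r$. The maximal ideal is $\mathfrak a_1$
and $\mathfrak a_1^2\subset\mathfrak a_2$. Hence the cotangent space
surjects onto $H^0(Z,L)$.

(2) We work over $\Spec R$. The class groups of the toric germs
\eqref{local} are $\Z/m$ and $\Z$, and both are generated by $Z_1$. Let $B$
be a Weil divisor on $Y$. At each point of $C$ there is a unique integer
$a$ such that $B-aZ_1$ is Cartier. Being Cartier is an open condition and
$C$ is connected, so $a$ does not depend on the point. In the same way, the
local class of $B-aZ_1$ in $\Z/m$ is constant along $W\setminus C$. It is
zero near $C$. So $B-aZ_1$ is Cartier everywhere, and
$\Cl(Y)=\Pic(Y)\oplus\Z Z_1$. Consequently
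\[
\Cl(R)=\Cl(Y)/\langle Z_1,Z_2\rangle
=\Pic(Y)/\Z Z\simeq\Pic(Z)/\Z L.
\]

(3) We work with the analytic germ. The fundamental group $\Gamma$ of
$Y\setminus Z=X\setminus\{x\}$ is finite by \cite{Br}. Let $X'\to X$ be the
normal finite cover associated with the universal cover. Let $Y'\to Y$ be
the normalization of $Y$ in it.

At a point of $Z\setminus W$ or of $C$, the local fundamental group of
$Y\setminus Z$ is $\Z$, and it is detected by the function $s$. For $C$
this holds because $\{x_1x_2=s^mx_3,\ s\neq0\}\simeq\C^2\times\C^*$. At a
point of $W\setminus C$ the local group is $\Z^2$. It has one further
generator, a loop on which $s$ is constant. This loop can be moved along
$W\setminus C$ into a neighborhood of a point of $C$, where it is
contractible.

So at every point of $Z$, the map from the local fundamental group to
$\Gamma$ factors through $s$. The order $b$ of its image is locally
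constant on $Z$, and hence constant. Locally $Y'$ is thus a disjoint union
of copies of the cover $s'^{\,b}=s$. It follows that the reduced preimage
$Z'$ of $Z$ is Cartier, and \'etale over $Z$ of degree $|\Gamma|/b$.

The divisor $Z'$ is connected, being a fiber of $Y'\to X'$. The variety $Z$
is simply connected, by Proposition \ref{facts} and van Kampen's theorem.
So $Z'\simeq Z$ and $|\Gamma|=b$. The conormal bundle of $Z'$ is a $b$-th
root of $L$. Hence $b=1$.
\end{proof}

\begin{corollary}\label{basic}
For each $n\in\{5,6,7,9,11,15\}$ there are $n$-dimensional basic terminal
singularities with minimal log discrepancy two and arbitrarily large
embedding dimension.
\end{corollary}

\begin{proof}
Apply Theorem \ref{sing} to the varieties of Theorem \ref{snc} with
$d=n-1$.
\end{proof}

\end{document}
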